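\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\let\oldproofname=\proofname
\renewcommand{\proofname}{\rm\bf{\oldproofname}}

\title{\bf Decomposing complete tripartite graphs into odd length cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We prove the 1995 conjecture of Mahmoodian and Mirzakhani that the complete tripartite graph $K_{r,s,t}$ with $r \leq s \leq t$ can be decomposed into $5$-cycles if and only if $r$, $s$ and $t$ have the same parity, $5$ divides $rs+rt+st$, and $t \leq \frac{4rs}{r+s}$. We also show that, for each odd $m \geq 7$, the corresponding necessary conditions for a decomposition into $m$-cycles are sufficient for all but finitely many complete tripartite graphs. Both results are obtained by constructing the correct number of short odd cycles and then lengthening these two at a time.
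\end{abstract}

\section{Introduction}

A graph has an \emph{$m$-cycle decomposition} if its edges can be partitioned into cycles of length $m$. We write $K_{s,t}$ and $K_{r,s,t}$ for the complete bipartite and complete tripartite graphs with parts of the indicated sizes. For complete bipartite graphs the existence question was answered by Sotteau in 1981.

\begin{theorem}[\cite{Sot81}]
For $m \geq 3$, the graph $K_{s,t}$ has an $m$-cycle decomposition if and only if $m$, $s$ and $t$ are even, $m \leq 2\min(s,t)$, and $m$ divides $st$.
\end{theorem}

Much less is known when there are three parts. Cavenagh \cite{Cav98} settled the case $r=s=t$ for every $m$, and Horsley \cite{Hor12} settled the case where $m$ is even and each part has at least $m+2$ vertices. When $m$ is odd and the parts are unequal, there is a further obstacle: the graph may be too nearly bipartite to contain enough edge-disjoint odd cycles. The same obstacle governs the Doyen-Wilson problem for odd cycle systems, which Horsley and Hoyte \cite{HorHoy16} solved for each odd $m$ up to finitely many cases. For tripartite graphs it gives condition (N3) below.

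\begin{lemma}\label{NecConds}
Let $m \geq 3$ be odd and let $r \leq s \leq t$ be positive integers. If $K_{r,s,t}$ has an $m$-cycle decomposition, then
\begin{itemize}
\item[{\rm(N1)}] $r \equiv s \equiv t \pmod 2$;
\item[{\rm(N2)}] $m$ divides $rs+rt+st$; and
\item[{\rm(N3)}] $rs+rt+st \leq mrs$.
\end{itemize}
\end{lemma}

Conditions (N1) and (N2) come from counting degrees and edges. For (N3), note that deleting the $rs$ edges between the two smallest parts leaves a bipartite graph, so each cycle uses one of these edges. We call $(r,s,t)$ \emph{$m$-admissible} if $1 \leq r \leq s \leq t$ and (N1)--(N3) hold. The $3$-admissible triples are those with $r=s=t$, and their decompositions are Latin squares.

In 1995 Mahmoodian and Mirzakhani \cite{MahMir95} conjectured that $K_{r,s,t}$ has a $5$-cycle decomposition for every $5$-admissible triple. Extending their constructions, Cavenagh and Billington \cite{CavBil00} dealt with two equal parts, and Cavenagh \cite{Cav02} with even parts.

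\begin{theorem}[\cite{Cav02,CavBil00,MahMir95}]\label{Known}
Let $(r,s,t)$ be $5$-admissible. If two of $r$, $s$ and $t$ are equal, or if all three are even, then $K_{r,s,t}$ has a $5$-cycle decomposition.
\end{theorem}

The case of three distinct odd parts has remained open. It has been treated for large parts of similar size \cite{BilCav11} and for various other families (see \cite{AliMahMol12}). Most recently Pournader \cite{Pou26} completed the case of equality in (N3) and found $117$ further decompositions by computer. Our first result proves the conjecture. The proof needs no computer assistance.

\begin{theorem}\label{FiveTheorem}
Let $r \leq s \leq t$ be positive integers. Then $K_{r,s,t}$ has a $5$-cycle decomposition if and only if
\begin{itemize}
\item[{\rm(i)}] $r \equiv s \equiv t \pmod 2$;
\item[{\rm(ii)}] $5$ divides $rs+rt+st$; and
\item[{\rm(iii)}] $t \leq \frac{4rs}{r+s}$.
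\end{itemize}
\end{theorem}

Our second result extends this to every longer odd length, up to finitely many cases.

\begin{theorem}\label{OddTheorem}
Let $m \geq 7$ be odd. For all but finitely many triples of positive integers $r \leq s \leq t$, the graph $K_{r,s,t}$ has an $m$-cycle decomposition if and only if $(r,s,t)$ is $m$-admissible.
\end{theorem}

Some exceptions must be allowed in Theorem~\ref{OddTheorem}, since for example $(3,3,3)$ is $27$-admissible. We do not determine the exceptions for any $m \geq 7$.

The minimum degree threshold for decomposing large graphs into $m$-cycles, for odd $m$, has recently been shown to be $\frac{m}{2m-2}$ (see \cite{BDHMM26,GraHor26,HouHuWan26}). This yields Theorem~\ref{OddTheorem} when the proportion of the vertices lying in the largest part is at most a constant less than $\frac{m-2}{2m-2}$. That bound is below $\frac12$, whereas (N3) allows the proportion to be as large as $\frac{m-1}{m+3}$.

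As in \cite{HorHoy16}, we begin with a decomposition into short cycles and then combine them. Trading triangles and surplus edges for $5$-cycles is also the basis of \cite{Cav02,CavBil00}. Here we pair up the vertices in each part, which lets us use a single kind of trade and turns the choice of trades into a network flow problem. Section~\ref{Notation} sets up the pairing and collects some tools, and Section~\ref{MergeSec} describes the trade. The initial decompositions are built in Section~\ref{BaseSec}. Section~\ref{DistSec} contains two lemmas for sharing out the surplus edges, and Theorems~\ref{FiveTheorem} and~\ref{OddTheorem} are deduced in Section~\ref{ProofSec}.

\section{Notation and preliminary results}\label{Notation}

Cycles are written in round brackets and paths in square brackets, and an \emph{$\ell$-path} has $\ell$ edges. If $\alpha$ is a numerical function and $I$ is a subset of its domain, then $\alpha(I)$ denotes the sum of its values on $I$. In asymptotic statements $m$ is fixed and all error terms are uniform over the vertices concerned.

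From now on $m \geq 5$ is odd and $(r,s,t)$ is $m$-admissible. Let
\[ j=\tfrac{m-3}{2}, \qquad \tau=\tfrac1m(rs+rt+st), \qquad a=\lfloor \tfrac r2\rfloor, \quad b=\lfloor \tfrac s2\rfloor, \quad c=\lfloor \tfrac t2\rfloor. \]
Thus $\tau$ is the number of cycles we require. Note that (N3) gives $t<(m-1)r$, and so $c=O(a)$ as $a \to \infty$.

Let $Q$ be the complete tripartite graph with parts $A$, $B$ and $C$ of sizes $a$, $b$ and $c$, with a loop added at every vertex if $r$ is odd. Loops count as edges of $Q$. An edge between $A$ and $B$ is an \emph{$AB$-edge}, and similarly for the other pairs of parts.

We label $K_{r,s,t}$ so that each vertex $v$ of $Q$ corresponds to two vertices $v_1$ and $v_2$ in the appropriate part. If $r$ is odd, the remaining vertices of the three parts are $\infty_A$, $\infty_B$ and $\infty_C$. The \emph{lift} of an edge $uv$ of $Q$ is the $4$-cycle $(u_1,v_1,u_2,v_2)$. The lift of the loop at $v \in A$ is $(v_1,\infty_B,v_2,\infty_C)$, and loops in $B$ and $C$ are lifted symmetrically. The lift of a subgraph is the union of the lifts of its edges.

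The lifts of the edges of $Q$, together with the triangle $(\infty_A,\infty_B,\infty_C)$ if $r$ is odd, decompose $K_{r,s,t}$. So $m\tau=4|E(Q)|$ if $r$ is even and $m\tau=4|E(Q)|+3$ if $r$ is odd. Since $m(m-2) \equiv 3 \pmod 4$, we can define an integer $\nu$ by $\tau=4\nu$ if $r$ is even and $\tau=4\nu+m-2$ if $r$ is odd. Condition (N3) says that $\tau \leq rs$, and hence
\begin{equation}\label{nuBound}
\nu \leq \begin{cases} ab & \text{if $r$ is even;} \\ ab+\frac12(a+b-j) & \text{if $r$ is odd.}\end{cases}
\end{equation}

We use two standard consequences of the max-flow min-cut theorem.

\begin{theorem}[\cite{Gal57}]\label{Flow}
Let $\alpha$ and $\beta$ be non-negative integer functions on finite sets $B$ and $C$ with $\alpha(B)=\beta(C)$, and let some cells of $B \times C$ be forbidden. Let $\mu(I,J)$ be the number of cells of $I \times J$ that are not forbidden. There is a $(0,1)$-matrix with row sums $\alpha$, column sums $\beta$ and zeros in the forbidden cells if and only if $\alpha(I) \leq \mu(I,J)+\beta(C \setminus J)$ for all $I \subseteq B$ and $J \subseteq C$.
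\end{theorem}

\begin{theorem}[\cite{Hak65}]\label{Orient}
Let $H$ be a graph and let $q$ be a non-negative integer function on $V(H)$ with sum $|E(H)|$. Then $H$ has an orientation with out-degrees $q$ if and only if each $X \subseteq V(H)$ spans at most $q(X)$ edges.
\end{theorem}

The next lemma is a weighted form of the usual argument for equalising colour classes (see \cite{deW71}).

\begin{lemma}\label{Colouring}
Let $F$ be a bipartite graph with maximum degree at most $c$ and let $p$ be a (possibly isolated) vertex of $F$. Suppose that each edge at $p$ has weight $1$ or $2$, that every other edge has weight $3$, and that each edge of weight $1$ joins $p$ to a vertex of degree $1$. Then $F$ has a proper edge colouring with colour set $C$ in which the total weights of any two colour classes differ by at most $3$.
\end{lemma}

\begin{proof}
Proper colourings exist by K\H{o}nig's theorem. Choose one that minimises the sum of the squares of the class weights, and suppose that colour $z$ outweighs colour $z'$ by at least $4$. Each component formed by the edges of these two colours is an alternating path or cycle.

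We claim that within a component the weights of the two colours differ by at most $3$. This is clear if it has no edge at $p$, or has two edges of equal weight at $p$. Otherwise it is a path whose edge weights, read from one end, form an initial segment of $1,2,3,3,\ldots$ or of $2,3,3,\ldots$, and the difference is at most $2$.

So in some component $z$ outweighs $z'$ by $1$, $2$ or $3$. Exchanging the colours on this component reduces the sum of squares, which is a contradiction.
\end{proof}

\section{Lengthening pairs of cycles}\label{MergeSec}

The purpose of this section is to prove Lemma~\ref{Lengthen}, which is our only means of changing cycle lengths.

\begin{definition}
Let $v \in V(Q)$. A \emph{couple at $v$} is a pair of edge-disjoint cycles of equal odd length in $K_{r,s,t}$ that can be named $D_1$ and $D_2$ so that, for some vertex $w$ and each $i \in \{1,2\}$, the cycle $D_i$ contains the edge $wv_i$ but not the vertex $v_{3-i}$. The \emph{length} of the couple is the common length of its cycles. Its \emph{support} is the set of $u \in V(Q)$ such that $u_1$ or $u_2$ lies on one of its cycles.
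\end{definition}

\begin{definition}
A \emph{tail} for a couple at $v$ is a path in $Q$, possibly trivial, that begins at $v$ and contains no other vertex of the support. If the couple avoids $\infty_A$, $\infty_B$ and $\infty_C$, then we also allow such a path followed by the loop at its last vertex. In both cases the lift of the tail must be edge-disjoint from the couple.
\end{definition}

The way in which we split the lift of a tail comes from H\"aggkvist \cite{Hag85}.

\begin{lemma}\label{Lengthen}
The union of a couple of length $k$ and the lift of a tail for it with $\ell \geq 1$ edges can be decomposed into two $(k+2\ell)$-cycles.
\end{lemma}

\begin{proof}
Let $v$, $w$, $D_1$ and $D_2$ be as in the definition. Exchanging the edges $wv_1$ and $wv_2$ between $D_1$ and $D_2$ turns these cycles into two $k$-paths from $v_1$ to $v_2$.

Let the first $\ell-1$ edges of the tail form a path from $v$ to $u$, and let its last edge have lift $(u_1,h,u_2,h')$. Take the edges $x_1y_1$ and $x_2y_2$ for each edge $xy$ of this path, together with $[u_1,h,u_2]$. These form a $2\ell$-path from $v_1$ to $v_2$. The edges $x_1y_2$ and $x_2y_1$, together with $[u_1,h',u_2]$, form another. These two paths decompose the lift of the tail, and their internal vertices avoid $D_1$ and $D_2$. Joining one of them to each $k$-path gives the required cycles.
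\end{proof}

\section{Base decompositions}\label{BaseSec}

In this section we find $\tau$ edge-disjoint odd cycles in $K_{r,s,t}$ whose complement is the lift of a subgraph of $Q$. Lemma~\ref{Base5} does this for $m=5$ and Lemma~\ref{BaseM} for $m \geq 7$. Both use the following subgraphs of $Q$.

\begin{definition}
Let $x \in A$, let $y,y' \in B$ be distinct, and let $z,z' \in C$ be distinct. A \emph{piece} with \emph{spine} $yz$ is a subgraph of $Q$ of one of the following types.
\begin{itemize}
\item \emph{Type 1:} the triangle $(x,y,z)$.
\item \emph{Type 2:} the edge $yz$ and the loops at $x$, $y$ and $z$.
\item \emph{Type 3:} the edge $yz$ and the loops at $y$, $y'$, $z$ and $z'$.
\end{itemize}
A \emph{core} is a copy of $K_{j,j}$ between two parts of $Q$, together with the loops at its $2j$ vertices.
\end{definition}

\begin{lemma}\label{Pieces}
\leavevmode
\begin{itemize}
\item[{\rm(i)}] The lift of a piece with spine $yz$ can be decomposed into two couples, each of which is a couple both at $y$ and at $z$. Their lengths are $3$ and $3$ for type 1, $3$ and $5$ for type 2, and $5$ and $5$ for type 3.
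\item[{\rm(ii)}] The union of the lift of a core and the triangle $(\infty_A,\infty_B,\infty_C)$ can be decomposed into $m-2$ cycles of length $m$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), each entry in the following table gives a couple as $i$ ranges over $\{1,2\}$.
\[
\begin{array}{|c|c|c|}\hline
\text{type} & \text{first couple} & \text{second couple}\\ \hline
1 & (x_1,y_i,z_{3-i}) & (x_2,y_i,z_i)\\
2 & (\infty_A,y_i,z_{3-i}) & (\infty_B,x_i,\infty_C,y_i,z_i)\\
3 & (\infty_A,y'_i,\infty_C,y_i,z_{3-i}) & (\infty_B,z'_i,\infty_A,y_i,z_i)\\ \hline
\end{array}
\]
The graph in (ii) is $K_{1,2j+1,2j+1}$. Relabel its parts as $\{\infty\}$, $\{u_i : i \in \mathbb{Z}_{2j+1}\}$ and $\{w_i : i \in \mathbb{Z}_{2j+1}\}$. The cycle $(\infty,u_0,w_0,u_{-1},w_1,\ldots,u_{-j},w_j)$ has one edge $u_iw_{i'}$ for each value of $i'-i$, so its $2j+1$ translates form a decomposition.
\end{proof}

\begin{definition}
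A \emph{base} is a family of edge-disjoint subgraphs of $Q$ that consists of $\nu$ pieces, together with one core if $r$ is odd, and that uses every loop in $A$. The edges of $Q$ that it does not use are \emph{free}.
\end{definition}

By Lemma~\ref{Pieces}, a base gives a decomposition of $K_{r,s,t}$ into exactly $\tau$ odd cycles and the lifts of the free edges. Say that a couple of length $k$ \emph{needs} $\frac{m-k}{2}$ edges. Because $K_{r,s,t}$ has $m\tau$ edges,
\begin{equation}\label{count}
\text{the number of free edges equals the total need of the couples.}
\end{equation}
By Lemma~\ref{Lengthen}, we obtain an $m$-cycle decomposition if we can partition the free edges into tails that meet these needs.

When $m=5$ the core has a single edge that is not a loop, and we call this its spine. Given a base, for $y \in B$ and $z \in C$ we define
\begin{itemize}
\item $\alpha(y)$ to be the number of pieces of type 1 or 2 containing $y$, minus the number of free loops and free $AB$-edges at $y$; and
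\item $\beta(z)$ to be the number of free edges at $z$, counting a loop once, minus the number of pieces of type 1 containing $z$.
\end{itemize}

\begin{lemma}\label{Base5}
Let $m=5$ and suppose that $r<s<t$ are odd. Then $b \geq 6$, and there are an integer $k$ and a base, whose core lies between $B$ and $C$, such that
\begin{itemize}
\item[{\rm(i)}] $\alpha(y) \in \{k-1,k,k+1\}$ for each $y \in B$, and $\alpha(y)=k$ if $y$ is on the spine of the core or of a piece of type 3;
\item[{\rm(ii)}] $|\beta(z)-\beta(z')| \leq 3$ for all $z,z' \in C$; and
\item[{\rm(iii)}] $2c \leq \alpha(B)=\beta(C) \leq (b-3)c$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the odd triples with $r<s \leq 13$ and $s<t \leq \frac{4rs}{r+s}$, a direct check shows that only $(9,13,19)$ and $(11,13,23)$ satisfy (N2). So $b \geq 6$, with equality only for these two triples. We have $a<b<c$, and counting the edges of $Q$ gives
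\begin{equation}\label{edges}
ab+a+b+c(a+b+1)=5\nu+3.
\end{equation}
In particular $\nu \geq a$. Let $n=\min(ab,\nu-a)$ and $g=\nu-a-n$. The base will have $n$ pieces of type 1, $a$ of type 2 and $g$ of type 3. We have $a+2g+1 \leq b$; this follows from $a<b$ if $g=0$ and from \eqref{nuBound} if $g>0$.

Partition $B$ into sets $B_0$, $B_1$, $B'_1$ and $B_2$ with $|B_1|=g+1$, $|B'_1|=g$ and $|B_2|=a$. Let $\omega$ take the values $0$, $1$, $1$ and $2$ on these sets respectively. Choose integers $d(y) \in \{\lfloor \frac nb\rfloor,\lceil \frac nb\rceil\}$ for $y \in B$ with sum $n$, in such a way that $d(y) \geq d(y')$ whenever $\omega(y)<\omega(y')$. Note that $d(y) \leq a$.

Form a weighted bipartite graph $F$ as follows. Join each $y \in B$ to any $d(y)$ vertices of $A$ by edges of weight $3$. Join a new vertex $p$ to each vertex of $B_1 \cup B_2$ by an edge of weight $2$, and to $g$ further new vertices by edges of weight $1$. The maximum degree of $F$ is at most $b$. Colour $F$ according to Lemma~\ref{Colouring}, and let $W(z)$ be the total weight of colour $z$. We now read off the base.
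\begin{itemize}
\item An edge $xy$ with $x \in A$ and colour $z$ gives the piece $(x,y,z)$ of type 1.
\item An edge $py$ with $y \in B_2$ and colour $z$ gives a piece of type 2 with spine $yz$. These $a$ pieces use different loops in $A$.
\item An edge $py$ with $y \in B_1$ and colour $z$ gives a spine $yz$. One of these spines is used for the core and the other $g$ for pieces of type 3. The additional loops of these pieces are those at the $g$ vertices of $B'_1$ and at the $g$ colours of the edges of weight $1$.
\end{itemize}
These subgraphs are edge-disjoint because the colouring is proper. From the definitions of $\alpha$ and $\beta$ we find that
\[ \alpha(y)=2d(y)-a-1+\omega(y) \qquad\text{and}\qquad \beta(z)=a+b+1-W(z). \]
So (ii) holds. If $g>0$, then $d(y)=a$ for all $y$ and (i) holds with $k=a$. If $g=0$, then $B'_1$ is empty and $B_1=\{y^*\}$ for some $y^*$. In this case $d(y)-d(y^*)$ lies in $\{0,1\}$ for $y \in B_0$ and in $\{-1,0\}$ for $y \in B_2$, so (i) holds with $k=\alpha(y^*)$.

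It remains to prove (iii). Let $\Sigma=2\nu+1-ab-b$. Summing the formulas above and using \eqref{edges}, we have
\[ \alpha(B)=2n-ab-b+2a+2g+1=\Sigma \quad\text{and}\quad \beta(C)=c(a+b+1)-3n-2a-3g-2=\Sigma. \]
For the two triples with $b=6$ we have $(c,\Sigma)=(9,23)$ and $(c,\Sigma)=(11,33)$, and (iii) holds. So suppose $b \geq 7$. Using \eqref{edges}, then $c \geq b+1$, and then $a \leq b-1$, we have
\begin{align*}
5(\Sigma-2c) &= 2c(a+b-4)-3ab+2a-3b-1\\
&\geq 2b^2-9b-9-a(b-4)\\
&\geq b^2-4b-13>0.
\end{align*}
Also, \eqref{edges} and \eqref{nuBound} give
\[ 4\Sigma-c(a+b+1)=3(\nu-ab)+a-3b+1 \leq \tfrac12(5a-3b-1)<c. \]
Hence $4\Sigma<c(a+b+2) \leq c(2b+1) \leq 4c(b-3)$.
\end{proof}

\begin{lemma}\label{BaseM}
Let $m \geq 7$ be fixed and let $r$ be sufficiently large. Then there is a base with $n=\frac1m(ab+ac+bc)+O(a)$ pieces of type 1 such that, for $X \in \{A,B,C\}$, each vertex of $X$ lies in $n/|X|+O(1)$ of these pieces.
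\end{lemma}

\begin{proof}
If $r$ is even, let $h=0$. If $r$ is odd, let $h=a$ when $b \geq a+j$ and $h=a-j$ when $b<a+j$. Let $n=\min(ab,\nu-h)$ and $g=\nu-h-n$. By \eqref{nuBound}, $g=O(a)$, and so $n$ has the stated size.

Choose $n$ of the $AB$-edges so that the degrees within each of $A$ and $B$ differ by at most $1$. This can be done by fixing the degrees in $B$ and allotting neighbours cyclically from $A$. Colour these edges according to Lemma~\ref{Colouring}, with all weights equal to $3$. Taking the triangle $(x,y,z)$ for each edge $xy$ of colour $z$ gives $n$ edge-disjoint pieces of type 1, distributed as required. If $r$ is even, then $n=\nu$ by \eqref{nuBound} and we are finished.

Suppose that $r$ is odd. We must add a core, $h$ pieces of type 2 and $g$ pieces of type 3. Since $n \leq (\frac37+o(1))bc$, the unused $BC$-edges join each vertex of $B \cup C$ to a proportion at least $\frac47-o(1)$ of the opposite part. If $b<a+j$, the same is true of the unused $AC$-edges. A large bipartite graph of this density contains $K_{j,j}$ (see \cite{KST54}). So we can place the core between $B$ and $C$ if $b \geq a+j$, and between $A$ and $C$ otherwise. Exactly $h$ loops in $A$ remain unused.

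Let $B'$ and $C'$ be the sets of vertices of $B$ and $C$ outside the core, so that $|B'|=a+b-j-h$ and $|C'|=c-j$. We claim that $h+2g \leq \min(|B'|,|C'|)$. This is immediate if $g=0$. If $g>0$, then $n=ab$ and \eqref{nuBound} gives $h+2g=2(\nu-ab)-h \leq |B'|$. Moreover $|B'| \leq |C'|$ in this case. Indeed, if $b \geq a+j$ then $|B'|=b-j$, and if $b<a+j$ then $n=ab$ forces $c \geq 3a-O(1)$.

By Hall's theorem and the degree bound above, the unused edges between $B'$ and $C'$ contain a matching of size $\min(|B'|,|C'|)$. Take $h+g$ of its edges as spines. By the claim, enough unused loops remain to complete $h$ pieces of type 2 and $g$ pieces of type 3.
\end{proof}

\section{Distributing the free edges}\label{DistSec}

This section provides the two lemmas with which we form tails. Lemma~\ref{Matrix} is used when $m=5$, where each tail is a single edge, and Lemma~\ref{Paths} is used when $m \geq 7$.

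\begin{lemma}\label{Matrix}
Let $6 \leq b \leq c$, and suppose that at most one cell in each row and in each column of $B \times C$ is forbidden. Let $k$ be an integer and let $\alpha$ and $\beta$ be integer functions on $B$ and $C$ such that
\begin{itemize}
\item[{\rm(i)}] $\alpha(y) \in \{k-1,k,k+1\}$ for each $y \in B$, and $\alpha(y)=k$ if row $y$ has a forbidden cell;
\item[{\rm(ii)}] $|\beta(z)-\beta(z')| \leq 3$ for all $z,z' \in C$; and
\item[{\rm(iii)}] $2c \leq \alpha(B)=\beta(C) \leq (b-3)c$.
\end{itemize}
Then there is a $(0,1)$-matrix with row sums $\alpha$, column sums $\beta$ and zeros in the forbidden cells.
\end{lemma}

\begin{proof}
Since $b(k+1) \geq 2c$, we have $k \geq 1$ and $\alpha$ is non-negative. The mean of $\beta$ lies between $2$ and $b-3$, and each value of $\beta$ differs from the mean by less than $3$. So $0 \leq \beta(z) \leq b-1$ for all $z$, and the values of $\beta$ lie in $\{u,\ldots,u+3\}$ for some $u$ with $0 \leq u \leq b-4$. We claim that
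\begin{equation}\label{margin}
\sum_{z \in C}\min\bigl(\beta(z),\,b-1-\beta(z)\bigr) \geq c.
\end{equation}
The term for $z$ is at least $1$ if $1 \leq u \leq b-5$, at least $\frac12\beta(z)$ if $u=0$, and at least $\frac12(b-1-\beta(z))$ if $u=b-4$. So \eqref{margin} follows from (iii).

Suppose that the matrix does not exist. By Theorem~\ref{Flow} there are $I \subseteq B$ and $J \subseteq C$ satisfying the equivalent inequalities
\begin{align}
\alpha(I) &> \mu(I,J)+\beta(C \setminus J), \label{cut1}\\
\beta(J) &> \mu(I,J)+\alpha(B \setminus I). \label{cut2}
\end{align}

\noindent{\bf Case 1.} Suppose that $|J| \geq k+1$. Then $\mu(\{y\},J) \geq \alpha(y)$ for every row $y$, by (i). This contradicts \eqref{cut1}.

\noindent{\bf Case 2.} Suppose that $|J| \leq k-1$. Then $\mu(\{y\},J) \leq \alpha(y)$ for every row $y$. So the right side of \eqref{cut2} is at least $\mu(B,J) \geq (b-1)|J| \geq \beta(J)$, which is a contradiction.

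\noindent{\bf Case 3.} Suppose that $|J|=k$. Then $\mu(\{y\},J)$ and $\alpha(y)$ differ by at most $1$ for every row $y$. So \eqref{cut1} gives $\beta(C \setminus J)<|I|$, and \eqref{cut2} gives $(b-1)|J|-\beta(J)<|B \setminus I|$. Adding these shows that the sum in \eqref{margin} is less than $b$, contradicting $b \leq c$.
\end{proof}

The next lemma concerns a sequence of instances with $a \to \infty$. The idea of building paths by random pairings at vertices also appears in \cite{BHLT19}.

\begin{lemma}\label{Paths}
Fix $\ell \geq 1$. Let $H$ be a subgraph of $Q$ with bipartition $(X,Y)$, where $X,Y \in \{A,B,C\}$, in which all degrees are $\Theta(a)$. Let $\mathcal{T}$ be a set of couples from edge-disjoint pieces of type 1. Suppose that each is placed at a vertex of $X$ in its support, and that $\deg_H(x)/\ell+o(a)$ of them are placed at each $x \in X$. Then all but $o(a)$ of the couples at each vertex can be given edge-disjoint $\ell$-paths in $H$, each beginning at that vertex and otherwise avoiding the support of its couple, so that
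\begin{itemize}
\item[{\rm(i)}] each vertex is incident with $o(a)$ unused edges of $H$;
\item[{\rm(ii)}] each vertex $v$ of the part in which the paths end is the last vertex of $\deg_H(v)/\ell+o(a)$ paths; and
\item[{\rm(iii)}] any two vertices of $Q$ lie together in $o(a)$ traces, where the \emph{trace} of a couple consists of its support and the vertices of its path.
\end{itemize}
\end{lemma}

\begin{proof}
A random partition and Chernoff's bound give a decomposition of $H$ into graphs $H_1,\ldots,H_\ell$ with $\deg_{H_i}(v)=\deg_H(v)/\ell+o(a)$ for all $i$ and $v$. We start with trivial paths and extend them in $\ell$ rounds, discarding some couples together with their paths. After round $i$ the remaining couples will have $i$-paths in $H_1 \cup \cdots \cup H_i$ that satisfy (ii) and (iii) and use all but $o(a)$ of the edges of this graph at each vertex. This is so for $i=0$, because two vertices lie together in at most two supports.

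Consider round $i$. At each vertex $u$ of the part in which the paths currently end, the number of paths ending at $u$ and the number of edges of $H_i$ at $u$ are both $\Theta(a)$ and differ by $o(a)$. Add $o(a)$ dummy objects to the smaller of these two sets to make their sizes equal, and choose a uniformly random bijection between them. Make these choices independently for different $u$. Discard a couple if its path is matched with a dummy or with an edge leading into its trace. Otherwise extend its path by the matched edge.

Fix distinct vertices $v$ and $w$ of $Q$. Call a couple \emph{bad} if it is discarded in this round or its path is extended to $v$. Only $o(a)$ of the possible partners of a path make its couple bad. So there is $\delta=o(1)$, which we may take to be at least $1/a$, such that any $k=\lceil\sqrt{\delta}\,a\rceil$ given couples are all bad with probability at most $\delta^k$. Before the round, at most $Ka$ traces contain $w$, for a constant $K$. The probability that $k$ of the corresponding couples are bad is therefore at most
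\[ \Bigl(\frac{eKa\delta}{k}\Bigr)^{k} \leq \bigl(eK\sqrt{\delta}\bigr)^{k} \leq 2^{-\sqrt a}. \]
So with probability $1-o(1)$ there is no choice of $v$ and $w$ for which this happens. Then (iii) is preserved, and each vertex lies in the traces of only $o(a)$ newly discarded couples. In particular, at each vertex only $o(a)$ of the couples placed there are discarded and only $o(a)$ previously used edges are released. Also, only $o(a)$ edges of $H_i$ are unused at each of the vertices $u$ above.

Now let $v$ be in the other part of $H$. An edge of $H_i$ at $v$ is unused only if it is matched with a dummy or with a couple whose trace contains $v$. We have just seen that the latter happens $o(a)$ times. The former happens with probability $o(1)$, independently for the different edges at $v$. By Chernoff's bound, with probability $1-o(1)$ it happens $o(a)$ times at every such $v$. Thus all but $o(a)$ edges of $H_i$ at $v$ are last edges of paths, which gives (ii) and completes the round.
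\end{proof}

\section{Proof of main results}\label{ProofSec}

Necessity in both theorems is given by Lemma~\ref{NecConds}, so we need only construct the decompositions.

\begin{proof}[{\bf Proof of Theorem~\ref{FiveTheorem}}]
Conditions (i)--(iii) say that $(r,s,t)$ is $5$-admissible. By Theorem~\ref{Known} we may assume that $r<s<t$ are odd. Take the base given by Lemma~\ref{Base5}, and forbid the cell $(y,z)$ whenever $yz$ is the spine of the core or of a piece of type 3. Each of these subgraphs uses the loops at both ends of its spine, so no two forbidden cells share a row or a column. Let $f$ be the matrix given by Lemma~\ref{Matrix}.

We use $f$ to place each free edge, and each couple of length $3$, at a vertex of $B \cup C$.
\begin{itemize}
\item A free loop, $AB$-edge or $AC$-edge is placed at its vertex in $B \cup C$. Recall that no loop in $A$ is free.
\item A free $BC$-edge $yz$ is placed at $y$ if $f(y,z)=1$ and at $z$ otherwise.
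\item The first couple of a piece of type 1 or 2 with spine $yz$ is placed at $z$ if $f(y,z)=1$ and at $y$ otherwise.
\item The second couple of a piece of type 1 with spine $yz$ is placed at $z$.
\end{itemize}
Each cell that is not forbidden corresponds either to a free edge or to the spine of a piece of type 1 or 2. Hence, at $y \in B$, the number of couples minus the number of free edges is $\alpha(y)-\sum_z f(y,z)=0$. At $z \in C$, the number of free edges minus the number of couples is $\beta(z)-\sum_y f(y,z)=0$. So at each vertex we can match the couples placed there with the free edges placed there.

Each free edge is a tail for the couple with which it is matched. To see this, note that any edge joining two vertices of the support of a couple of length $3$ belongs to its piece, and so is not free. Also, a couple from a piece of type 2 is not matched with a loop, because the loops at the ends of its spine are not free.

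Lemma~\ref{Lengthen} now converts each couple of length $3$, together with the lift of its free edge, into two $5$-cycles. All the other cycles given by the base already have length $5$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{OddTheorem}}]
Suppose that infinitely many $m$-admissible triples have no decomposition. Since $t<(m-1)r$, there is a sequence of them with $a \to \infty$. For each, take the base given by Lemma~\ref{BaseM}. We will obtain a contradiction by partitioning its free edges into tails that meet the needs of the couples.

Call the $2n$ couples from pieces of type 1 \emph{ordinary}. Each of them needs $j \geq 2$ edges. Every vertex of $Q$ lies in at most one member of the base that is not of type 1, because such a member uses its loop. So there are $O(a)$ other couples, and each of these needs $j$ or $j-1$ edges.

Let $H_1$, $H_2$ and $L$ be the bipartite graphs formed by the free $AB$-edges, $AC$-edges and $BC$-edges respectively. In each of them, the degrees within a part differ by $O(1)$. By \eqref{count},
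\begin{equation}\label{total}
|E(H_1)|+|E(H_2)|+|E(L)|=2nj+O(a).
\end{equation}
By passing to a subsequence, we may assume that each of $H_1$ and $H_2$ has either all degrees $\Theta(a)$ or all degrees $o(a)$. Since $n \leq (\frac37+o(1))bc$, each vertex of $L$ is adjacent to a proportion at least $\frac47-o(1)$ of the opposite part. So any two vertices in the same part of $L$ have $\Omega(a)$ common neighbours.

\medskip\noindent{\bf Step 1.} We first give paths to almost all of the ordinary couples.

Assign each edge of $L$ independently to one of three graphs $H_0$, $H_3$ and $H_4$, with probabilities $\frac1j$, $\frac{j-1}{2j}$ and $\frac{j-1}{2j}$. Assign each ordinary couple independently to one of four sets $\mathcal{T}_1,\ldots,\mathcal{T}_4$, with probabilities proportional to $|E(H_1)|$, $|E(H_2)|$, $\frac12|E(L)|$ and $\frac12|E(L)|$. Place each couple in $\mathcal{T}_1 \cup \mathcal{T}_3$ at the end of its spine in $B$, and each couple in $\mathcal{T}_2 \cup \mathcal{T}_4$ at the end in $C$. Let $\ell_1=\ell_2=j$ and $\ell_3=\ell_4=j-1$.

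By Chernoff's bound and \eqref{total}, we can fix an outcome in which
\begin{itemize}
\item the degrees in $H_0$, $H_3$ and $H_4$ are within $o(a)$ of their expectations;
\item any two vertices in the same part of $H_0$ have $\Omega(a)$ common neighbours; and
\item for each $i \in \{1,2,3,4\}$, there are $\deg_{H_i}(v)/\ell_i+o(a)$ couples of $\mathcal{T}_i$ at each vertex $v$ of the part in which $\mathcal{T}_i$ is placed.
\end{itemize}
For each $i \in \{1,2,3,4\}$ such that $H_i$ has degrees $\Theta(a)$, apply Lemma~\ref{Paths} to $H_i$, $\mathcal{T}_i$ and $\ell_i$. If $H_i$ has degrees $o(a)$, we use none of its edges.

At each vertex there are now $o(a)$ couples without paths and $o(a)$ unused edges of $H_1 \cup \cdots \cup H_4$. The paths for $\mathcal{T}_1$ and $\mathcal{T}_2$ are tails of the right length. The paths for $\mathcal{T}_3$ and $\mathcal{T}_4$ are one edge too short, and we call them \emph{unfinished}. Those for $\mathcal{T}_3$ end in one of $B$ and $C$, and those for $\mathcal{T}_4$ end in the other. So the number of unfinished paths ending at each $v \in B \cup C$ is
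\begin{equation}\label{ends}
\tfrac{1}{2j}\deg_L(v)+o(a)=\tfrac12\deg_{H_0}(v)+o(a).
\end{equation}

\medskip\noindent{\bf Step 2.} Next we give complete tails to all the couples that have no path.

Place each couple that is not ordinary at either end of its spine. Choose $\delta=o(1)$ with $\delta \geq 1/a$ such that at most $\delta a$ couples without paths are placed at any vertex. Build paths of the needed lengths for them, one edge at a time, from the unused edges of $H_0$. At each step avoid the support of the couple, the path built so far, and every vertex that has already been entered at least $\sqrt{\delta}\,a$ times during Step~2.

Only $O(\delta a^2)$ edges are chosen in all. So at any stage $O(\sqrt{\delta}\,a)$ vertices must be avoided, and $O(\sqrt{\delta}\,a)$ edges of $H_0$ have been used at each vertex. As the degrees in $H_0$ are $\Theta(a)$, the process can always continue.

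\medskip\noindent{\bf Step 3.} Finally we add one edge to each unfinished path.

By \eqref{count}, the number of free edges still unused equals the number of unfinished paths. Allot each unused loop, $AB$-edge and $AC$-edge to its vertex in $B \cup C$. Each vertex receives $o(a)$ edges in this way. Let $H$ be the graph of unused $BC$-edges, and note that it differs from $H_0$ in $o(a)$ edges at each vertex. For $v \in B \cup C$, let $q(v)$ be the number of unfinished paths ending at $v$ minus the number of edges allotted to $v$ so far. Then $q(B \cup C)=|E(H)|$, and \eqref{ends} gives $q(v)=\frac12\deg_H(v)+o(a)$.

We check the condition of Theorem~\ref{Orient}. Let $\{X,Y\}$ be a partition of $B \cup C$ into non-empty sets. Let $e(X)$ be the number of edges of $H$ within $X$, and $e(X,Y)$ the number between $X$ and $Y$. In $H$, two vertices in the same part are joined by $\Omega(a)$ paths of length $2$, and hence two vertices in different parts are joined by $\Omega(a^2)$ paths of length $3$. An edge lies in $O(a)$ paths of length $2$ and $O(a^2)$ paths of length $3$. Counting these paths between $X$ and $Y$ shows that $e(X,Y)=\Omega(|X||Y|)$. Now
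\[ q(X)-e(X)=\tfrac12e(X,Y)+\sum_{v \in X}\bigl(q(v)-\tfrac12\deg_H(v)\bigr). \]
The sum over $X$ is the negative of the corresponding sum over $Y$, so its absolute value is at most $o(a)\min(|X|,|Y|)=o(|X||Y|)$. Thus $q(X) \geq e(X)$ when $a$ is large, and $H$ has an orientation with out-degrees $q$. Allot each edge of $H$ to the vertex that it leaves.

At each $v \in B \cup C$, the number of allotted edges now equals the number of unfinished paths ending at $v$, and this number is $\Theta(a)$. Adding an allotted edge to one of these paths gives a tail unless the edge is $vu$ for some other vertex $u$ in the trace of the couple. In particular a loop may always be added, since the couple is ordinary. So each path is incompatible with $O(1)$ of the edges and, by Lemma~\ref{Paths}(iii), each edge is incompatible with $o(a)$ of the paths. Hall's theorem therefore gives a compatible perfect matching between the paths and the edges at $v$.

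The free edges are now partitioned into tails that meet the needs of the couples. By Lemma~\ref{Lengthen}, $K_{r,s,t}$ has an $m$-cycle decomposition, which is the required contradiction.
\end{proof}

\vspace{-1.5\baselineskip}
\begin{list}{}{\setlength{\leftmargin}{2.1em}}
\item \makeatletter\immediate\write\@auxout{\string\bibcite{Sot81}{18}}\makeatother
D. Sotteau, Decomposition of $K_{m,n}$ ($K^*_{m,n}$) into cycles (circuits) of length $2k$, \emph{J. Combin. Theory Ser. B} 30 (1981), 75--81.
\item[{[19]}] \makeatletter\immediate\write\@auxout{\string\bibcite{deW71}{19}}\makeatother
D. de Werra, Balanced schedules, \emph{INFOR} 9 (1971), 230--237.
\end{list}

\end{document}
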